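# Large deviations and the second-order aperture law for lattice-sampled random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo, Li and Yang studied the probability that the empirical lag correlation of a lattice-sampled random wave fails to be positive on the Voronoi cell. They found its exponential rate when the margin tends to zero. They left open the rate at a fixed margin and the second-order term of the required aperture. We address both problems. In dimension $n$, at aperture $L$, the decay speed is $L^{n-1}$, $L^{n-1}\log L$ or $L^n$, according as the covering radius is above, at or below a quarter wavelength. In the first case we identify the rate for every lattice. Near the critical lattice we obtain sharp asymptotics and the second-order aperture, which contains a new aliasing term in dimension three.

## 1. Setting and previous results

Let $n\in\{2,3\}$ and $d=n-1$. Lengths are in wavelengths, $\mathbf e(t)=e^{2\pi it}$, and $S$ is the unit sphere with surface measure $du$. Let $h$ be the circular complex Gaussian field with covariance $\psi(|x-x'|)$, where $\psi(r)=J_0(2\pi r)$ for $n=2$ and $\psi(r)=\sin(2\pi r)/(2\pi r)$ for $n=3$. The first zero of $\psi$ is $r_0\le1/2$.

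Let $\Lambda$ be a lattice with dual $\Lambda^*=\{G:G\cdot\Lambda\subset\mathbb Z\}$, Voronoi cell $V$ and covering radius $R<r_0$. The *margin* is $\gamma=\psi(R)>0$. The *deep holes* are the points $v\in V$ with $|v|=R$. They form $N$ pairs $\pm v$. The failure probability and the required aperture are

$$p_L=\mathbb P\Big\{\min_{\tau\in V}\ \operatorname{Re}\!\!\sum_{a\in\Lambda\cap B_L}\!\!h(a)\overline{h(a+\tau)}\le0\Big\},\qquad L_\eta=\inf\{L_0:\ p_L\le\eta\ \ \forall L\ge L_0\}.$$

Put $w=\log(1/\eta)$. To my knowledge, the best previous results are those of Guo, Luo, Li and Yang [1]. At fixed margin they prove $p_L\le\exp(1-c\gamma^2L^d)$. For dilates of a fixed lattice, with $R$ bounded below, they prove a Gaussian limit law when $\gamma^2L^d$ converges, together with the following.

* **(A)** [1, Thm. 2.2] For large $L$, uniformly in the dilation, every minimizing $\tau$ is a deep hole, except with probability $Ce^{-cL^d}$.
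* **(B)** [1, Thm. 4.1] If $\gamma\to0$ and $\gamma^2L^d\to\infty$, then $-\log p_L\sim c_n\gamma^2L^d$. If $\gamma,\eta\to0$, then $c_n\gamma^2L_\eta^d\sim w$. Here $c_2=3\pi^3/(8+8\psi(2r_0))$ and $c_3=32\pi^2/9$.
* **(C)** [1, Thm. 4.2] If moreover $\gamma=o(L^{-d/4}/\sqrt{\log L})$, a formula involving exact finite-$L$ cumulants gives $p_L$ with relative error $o(1)$.

Section VIII of [1] lists two open problems about these results: large deviations at fixed margin, and the second-order term of $L_\eta$. For the latter, the Gaussian limit suggests a term $\log N$.

We use (A) for Theorem 2 and (B) for Corollary 3. Theorem 1 does not depend on [1].

## 2. New results

Let $\chi(y)=2\sqrt{1-|y|^2}$, for $y$ in the unit ball of $\mathbb R^d$, be the chord length of $B_1$. Define

$$K(r,\theta)=\int_S\int_{|y|\le1}\log\big(1+\theta\chi(y)\cos(2\pi ru^{(1)})\big)\,dy\,du,\qquad I(r)=\sup_{0\le\theta<1/\beta_0(r)}K(r,\theta),$$

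where $u^{(1)}$ is the first coordinate of $u$ and $\beta_0(r)=2(-\cos2\pi r)_+$. The function $I$ does not depend on the lattice. It is nonincreasing on $[0,r_0]$, because $r_0\le1/2$.

A *beam system* consists of:

* distinct unit vectors $u_1,\dots,u_l$ that are congruent modulo $\Lambda^*$;
* a real number $\delta$, required to be $0$ if the $u_j$ span $\mathbb R^n$;
* functions $f_j\in L^2(u_j^\perp)$ with $\sum\|f_j\|^2\le1$.

Put $F_j(x)=\mathbf e(\delta u_j\cdot x)f_j(x-(u_j\cdot x)u_j)$. Taking the supremum over all beam systems, define

$$\beta(\tau)=\sup\Big\{-\operatorname{Re}\int_{B_1}\overline{\textstyle\sum_jF_j}\ \textstyle\sum_j\mathbf e(u_j\cdot\tau)F_j\,dx\Big\},\qquad \displaystyle I_\Lambda=\inf_{\tau\in V}\ \sup_{0\le\theta<1/\beta(\tau)}K(|\tau|,\theta).\tag{1}$$

Systems with $l=1$ contribute exactly $\beta_0(|\tau|)$. Hence $\beta(\tau)\ge\beta_0(|\tau|)$.

**Theorem 1 (every fixed margin).** Fix any lattice with $R<r_0$, and let $L\to\infty$.

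* **(a)** If $R>1/4$, then $-\log p_L\sim I_\Lambda L^{n-1}$, and $0<I_\Lambda\le I(R)<\infty$. If every nonzero dual vector is longer than $2$, then $I_\Lambda=I(R)$.
* **(b)** If $R=1/4$, then $-\log p_L\asymp L^{n-1}\log L$.
* **(c)** If $R<1/4$, then $-\log p_L\asymp L^n$.

The inequality $I_\Lambda\le I(R)$ can be strict. For the hexagonal lattice the rate jumps down at $R=1/3$ (Section 6.4).

Next fix a *critical* lattice $\Lambda_c$, of covering radius $r_0$, and let $\Lambda$ range over its dilates. Call a lattice *tangent* if its dual has a vector of length exactly $2$. The critical square, hexagonal, simple cubic and body-centred cubic (BCC) lattices are not tangent. Put $\omega_L=L^{d-1}$, except that $\omega_L=L^{1/2}$ if $n=2$ and $\Lambda_c$ is tangent.

For $n=3$, a deep hole $v$ of $\Lambda_c$, and $G\in\Lambda_c^*$ with $0<|G|<2$, put

$$b_G(v)=\frac{64\pi^2}{27|G|}\Big[1+J_0\Big(2\pi\sqrt{4-|G|^2}\,\frac{|v\times G|}{|G|}\Big)\Big].$$

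Summing over these $G$, and then over all $2N$ deep holes, define

$$\mathsf A_v=\sum_Gb_G(v)\sin^2(\pi G\cdot v),\qquad \mathsf B_v=\sum_Gb_G(v),\qquad \mathcal N(x)=\sum_v\Phi\big(\sqrt{\mathsf A_vx}\big)\,e^{\mathsf B_vx/2}.$$

Here $\Phi$ is the standard normal distribution function, so $\mathcal N(0)=N$.

**Theorem 2 (sharp asymptotics).** Define $\mathcal R$ by

$$p_L=\frac{\exp(-L^dI(R)+\mathcal R)}{\sqrt{4\pi L^dI(R)}}.$$

There is $\gamma_0=\gamma_0(\Lambda_c)>0$ such that the following hold along every sequence with $0<\gamma\le\gamma_0$ and $\gamma^2L^d\to\infty$.

* **(a)** $\mathcal R=O(1+\gamma^2\omega_L)$. In particular, $I_\Lambda=I(R)$ for $\gamma\le\gamma_0$.
* **(b)** If $\gamma^2\omega_L\to0$, then $\mathcal R\to\log N$.
* **(c)** If $n=3$, $\Lambda_c$ is not tangent and $\gamma\to0$, then $\mathcal R=\log\mathcal N(\gamma^2L)+o(1+\gamma^2L)$.

Part (b) is an explicit formula whose range strictly contains that of (C). For non-tangent planar lattices it allows $\gamma\to0$ arbitrarily slowly.

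**Corollary 3 (second-order aperture).** Let $\gamma\to0$ and $\eta\to0$ at arbitrary relative rates. If $\Lambda_c$ is not tangent, then

$$I(R)L_\eta^d=w-\tfrac12\log(4\pi w)+\begin{cases}\log N+o(1),&n=2,\\ \log\mathcal N(x)+o(1+x),\quad x=\dfrac{3\gamma\sqrt w}{4\sqrt2\,\pi},&n=3.\end{cases}$$

For every $\Lambda_c$, the last term is $O(1+\gamma\sqrt w)$, and it is $\log N+o(1)$ if $\gamma\sqrt w\to0$.

The critical simple cubic and BCC lattices have dual vectors of lengths $\sqrt3$ and $\sqrt{5/2}$, so $\mathcal N(x)\ge Ne^{cx}$. For them, the term $\log N$ is therefore correct *if and only if* $\gamma^2w\to0$.

**Methods and scope.** Bulger and Pushnitski [2] found the X-ray transform as the limiting spectral density of continuum operators like $T^\circ$ below. We need a version with lattice sampling, a lag and a remainder estimate. The role of extreme eigenvalues in large deviations of Gaussian quadratic forms goes back to [3, 4]. Sharp asymptotics by tilting follow [5, 6]. Lemma 7 uses the IMS localization idea from Schrödinger operator theory. We do not identify the constants in Theorem 1(b) and (c).

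## 3. Operators

Constants may depend on the lattice and are uniform in $\tau\in V$. In Sections 3, 4 and 7 they are also uniform over dilates close to $\Lambda_c$. For a single fixed lattice, define $\omega_L$ by its own tangency. In all cases $\omega_L=o(L^d)$. We take $L$ large, and write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms.

For $g\in L^2(S)$ let $Eg(x)=\int_Sg(u)\mathbf e(u\cdot x)\,du$. For a finite real measure $\mu$, define $T[\mu]$ by

$$\langle g,T[\mu]g\rangle=L^{-1}\int|Eg|^2\,d\mu .$$

Its kernel is $L^{-1}\hat\mu(q)$ with $q=u-u'$, and $\|T[\mu]\|_1\le|S|\,|\mu|(\mathbb R^n)/L$. Let $U_y$ be multiplication by $\mathbf e(u\cdot y)$. Then $U_y^*T[\mu]U_y$ corresponds to $\mu$ translated by $y$. Put $\mu_\Lambda=|V|\sum_{a\in\Lambda}\delta_a$ and

$$T=T[1_{B_L}\mu_\Lambda],\quad T^\circ=T[1_{B_L}dx],\quad T^+=T[1_{B_{L+2}}dx],\quad H_\tau=\tfrac12(TU_\tau+U_\tau^*T).$$

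The kernel and trace of $H_\tau$ are

$$H_\tau(u,u')=T(u,u')\,e^{-\pi iq\cdot\tau}\cos\big(\pi(u+u')\cdot\tau\big),\qquad \operatorname{tr}H_\tau=\psi(|\tau|)\operatorname{tr}T.\tag{2}$$

Realize $h=|S|^{-1/2}Ez$, where $z$ is complex white noise on $S$, and put $Q_\tau=\langle z,H_\tau z\rangle$. Then $p_L=\mathbb P(\min_VQ_\tau\le0)$. Each $Q_\tau$ is a sum of independent unit exponentials weighted by the eigenvalues of $H_\tau$. Hence, when $1+\theta H_\tau>0$,

$$\mathbb Ee^{-\theta Q_\tau}=e^{-\Psi_\tau(\theta)},\qquad\Psi_\tau(\theta)=\log\det(1+\theta H_\tau).$$

By the Funk–Hecke formula, $T[1_{B_\rho}dx]$ acts on spherical harmonics of degree $\ell$ as the scalar $W_\nu(2\pi\rho)/L$, where

$$\nu=\ell+\tfrac{n-2}2,\qquad W_\nu(r)=\int_0^rtJ_\nu(t)^2\,dt.$$

**Lemma 4.** For $r\ge1$ and $P=\sqrt{(r^2-\nu^2)_+}$, we have $|W_\nu(r)-P/\pi|\le C\min(r^{2/3},r^2/P^2)$.

*Proof.* Let $r>\nu$. Write $J=J_\nu$, $W=W_\nu$ and $\lambda=r^2/P^3$, which decreases in $r$. Bessel's equation gives $2W=r^2J'^2+P^2J^2$, so $|rJJ'|\le W/P$. It also shows that

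$$\Omega=2W/P+\lambda rJJ'\quad\text{satisfies}\quad\Omega'=\lambda'rJJ'.$$

Where $\lambda\le1$ we get $\Omega\ge W/P$ and $|\Omega'|\le|\lambda'|\Omega$. Since $\Omega(\infty)=2/\pi$, it follows that $W=(P/\pi)(1+O(\lambda))$. This proves the lemma for $P\ge r^{2/3}$.

If $P<r^{2/3}$ and $\nu\le2r$, increase $r$ by a bounded factor until $\lambda=1$, and use that $W$ increases. If $\nu>2r$, use $|J_\nu(t)|\le(et/2\nu)^\nu$. ∎

Choose a radial $\phi\in C_c^\infty(B_1)$ with $\hat\phi=1$ on $S$. Then $Eg=\phi*Eg$, so

$$|Eg(x)|^2+|\nabla Eg(x)|^2\le C\int_{x+B_1}|Eg|^2.\tag{3}$$

By (3) and Lemma 4, the operators $T,T^\circ,T^+,H_\tau$ have norm $O(1)$. Their trace norms are $O(L^d)$, and $\|H_\tau-H_{\tau'}\|\le C|\tau-\tau'|$. Moreover, if $|\mu|\le dx+\mu_\Lambda$ and $\mu$ is supported in $\{||x|-L|\le t\}$ with $t\le L/4$, then

$$\|T[\mu]\|\le C\big(\sqrt{t/L}+L^{-1/3}\big).\tag{4}$$

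By (3), $H_\tau=(T^+)^{1/2}Y(T^+)^{1/2}$ with $\|Y\|\le C$. Truncate to harmonics of degree at most $M$, and use $|J_\nu(t)|\le(et/2\nu)^\nu$. For $M\ge C_0L$ this gives:

$$\text{apart from at most }CM^d\text{ of them, the eigenvalues of }H_\tau\text{ have absolute sum}\le e^{-M}.\tag{5}$$

## 4. Traces

Put $m_k(r)=\iint(\chi(y)\cos2\pi ru^{(1)})^k\,dy\,du$. Let $C_\tau$ be multiplication by $\cos(2\pi u\cdot\tau)$.

**Lemma 5.** For all $k\ge1$,

$$|\operatorname{tr}H_\tau^k-L^dm_k(|\tau|)|\le C^k\omega_L,\qquad\|H_\tau-T^\circ C_\tau\|_2^2\le C\omega_L.$$

*Proof. Step 1: the continuum without lag.* Let $t_\nu$ be the eigenvalues of $T^\circ$. Put $\bar t_\nu=\chi(\nu/2\pi L)$, taken to be zero for $\nu>2\pi L$. Sums below count multiplicities, which are $2$ for $n=2$ (except at $\nu=0$) and $2\nu$ for $n=3$. Riemann sums give

$$\sum\bar t^{\,k}=L^d|S|\int\chi^k+O(C^kL^{d-1}),$$

while $\sum t=L^d|S|\int\chi$ exactly. Lemma 4 gives $|t-\bar t|\le C\min(L^{-1/3},L^{-1}\bar t^{\,-2})$.

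Let $\sum'$ run over the indices with $\bar t\ge L^{-1/3}$, and $\sum''$ over the rest. On the first set $t\le C\bar t$, and

$$\textstyle\sum'\bar t\,|t-\bar t|\le CL^{-1}\sum'1/\bar t\le CL^{d-1},$$

because $1/\chi$ is integrable. Hence $\sum'|t-\bar t|\le CL^{d-2/3}$. Also $\sum''\bar t\le CL^{d-1}$. Comparing the total sums gives $\sum''t\le CL^{d-2/3}$, and so $\sum''t^2\le CL^{d-1}$. Therefore

$$\operatorname{tr}(T^\circ)^k=L^d|S|\int\chi^k+O(C^kL^{d-1}).$$

*Step 2: the lag.* For $|y|\le1$,

$$\|[T^\circ,U_y]\|_1=\|T[(1_{B_L+y}-1_{B_L})dx]\|_1\le CL^{d-1}.\tag{6}$$

Define $H^\circ$ like $H_\tau$, with $T^\circ$ in place of $T$. Commuting factors by (6) gives

$$\operatorname{tr}(H^\circ)^k=\operatorname{tr}\big((T^\circ)^kC_\tau^k\big)+O(C^kL^{d-1}).$$

By rotation invariance, the kernel of $(T^\circ)^k$ is constant on the diagonal. So the right side equals $L^dm_k+O(C^kL^{d-1})$. Also by (6), $\|H^\circ-T^\circ C_\tau\|_2^2\le CL^{d-1}$.

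*Step 3: $\|T-T^\circ\|_2^2\le C\omega_L$.* Let $\zeta$ be a smooth radial probability density supported in $B_1$. Replace $1_{B_L}$ by $1_{B_L}*\zeta$ in both operators. Each change has trace norm $O(L^{d-1})$ and, by (4), norm $O(L^{-1/3})$. So its squared Hilbert–Schmidt norm is $o(L^{d-1})$.

By Poisson summation, the smoothed $T$ has kernel $\sum_{G\in\Lambda^*}D(q-G)$, where

$$D=L^{-1}\hat1_{B_L}\hat\zeta,\qquad|D(q)|\le CL^{(d-2)/2}(L^{-1}+|q|)^{-(n+1)/2}(1+|q|)^{-10}.\tag{7}$$

The term $G=0$ is the smoothed $T^\circ$. Under $du\,du'$, the variable $q$ has a density on $B_2$, equal to $4/(|q|\sqrt{4-|q|^2})$ for $n=2$ and to $2\pi/|q|$ for $n=3$. A ball of radius $r$ about $G\ne0$ therefore has mass $O(r^n)$, or $O(r^{3/2})$ in the planar tangent case. Summing over dyadic annuli, the term $G\neq 0$ has $L^2$ norm $O(\omega_L^{1/2}|G|^{-10})$. Now sum over $G$.

*Step 4: the lattice.* Put $\Delta=H_\tau-H^\circ$. Taylor's formula gives

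$$\operatorname{tr}H_\tau^k=\operatorname{tr}(H^\circ)^k+k\operatorname{Re}\operatorname{tr}\big(Y(T-T^\circ)\big)+O(C^k\|\Delta\|_2^2),\qquad Y=U_\tau(H^\circ)^{k-1}.$$

Let $\bar T$ be the average of $U_y^*TU_y$ over $y\in V$. It corresponds to Lebesgue measure on $(\Lambda\cap B_L)+V$, so $\|\bar T-T^\circ\|_1\le CL^{d-1}$. By (6),

$$|\operatorname{tr}Y(T-U_y^*TU_y)|\le\|T\|\,\|[Y,U_y]\|_1\le C^kL^{d-1}.$$

Thus the linear term is $O(C^kL^{d-1})$. Step 3 bounds $\|\Delta\|_2$, and both claims follow. ∎

Since $\|H_\tau\|_1\le CL^d$, polynomial approximation gives, for continuous $f$ and uniformly in $\tau$,

$$L^{-d}\operatorname{tr}\big(H_\tau f(H_\tau)\big)\to\iint\xi f(\xi)\,dy\,du,\qquad\xi=\chi(y)\cos(2\pi u\cdot\tau).\tag{8}$$

**Lemma 6.** Let $n=3$, let $\Lambda_c$ be non-tangent, and let $\gamma\to0$ and $L\to\infty$. For a deep hole $v$, identified with the corresponding deep hole of $\Lambda_c$, put $A=(H_v-H_{-v})/2$. Then

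$$\operatorname{tr}H_v=L^2m_1(R)+o(\gamma L),$$
$$\operatorname{tr}H_v^2=L^2m_2(R)+\tfrac9{16}\mathsf B_vL+o(L),\qquad\operatorname{tr}A^2=\tfrac9{16}\mathsf A_vL+o(L).$$

*Proof.* Landau's classical lattice point theorem states that $\mu_\Lambda(B_L)=|B_L|+O(L^{3/2})$. With (2), this gives the first claim.

Now smooth as in Step 3, but at a fixed scale $\varepsilon$. By Landau's theorem, $T$ changes by at most $C(\varepsilon+o(1))L$ in trace norm. The two quadratic traces change by the same order. It therefore suffices to prove the formulas for the smoothed operator at each fixed $\varepsilon$.

Given $q$, the vector $u+u'$ is uniform on the circle of radius $\sqrt{4-|q|^2}$ in $q^\perp$. By (2), the smoothed $\operatorname{tr}H_v^2$ equals

$$\int_{B_2}\Big|\sum_GD(q-G)\Big|^2\frac{\pi}{|q|}\Big[1+J_0\Big(2\pi\sqrt{4-|q|^2}\,\frac{|v\times q|}{|q|}\Big)\Big]dq.$$

For $\operatorname{tr}A^2$, insert the factor $\sin^2(\pi q\cdot v)$.

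By (7), the cross terms total $O(\log L)$. By Plancherel, $L^{-1}|D|^2$ is an approximate identity of limiting mass $4\pi/3$. So the terms $G\ne0$ give the stated multiples of $L$.

In the term $G=0$, replace $\hat\zeta$, the bracket, the sine factor and $1_{B_2}$ by their radial limits at $q=0$. Their product changes by $O(\min(|q|^2,1))$, so the integral changes by $O(\log L)$. For $A$, nothing remains. For $H_v$, scaling shows that what remains is $L^2$ times a function of $R$. By Lemma 5, that function is $m_2(R)$. ∎

## 5. The lowest eigenvalue

Put $\beta_L(\tau)=\sup_{\|g\|\le1}-\langle g,H_\tau g\rangle$.

As noted in [1], every nonzero $G\in\Lambda^*$ satisfies

$$|G|>1/(2R).\tag{9}$$

Indeed, a generic point of the hyperplane $G\cdot x=1/2$ is farther than $1/(2|G|)$ from $\Lambda$.

**Lemma 7.** We have $\beta_L(\tau)\to\beta(\tau)$. If $R=1/4$, then $\beta_L(\tau)\le CL^{-1/4}$ on $V$.

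*Proof. Localization.* Take a real $\phi\in C_c^\infty(B_1)$ with $\int\phi^2=1$. Let $1\le\rho\le L^{1/2}$ and $r=\rho/L$. For $p\in\mathbb R^n/\Lambda^*$, let $\phi_p$ be multiplication by $r^{-n/2}\sum_G\phi((u-p-G)/r)$. Then $\int\phi_p^2\,dp=1$. Expanding in Fourier series gives

$$\int\phi_pT\phi_p\,dp=\sum_{a\in\Lambda}c_aU_a^*TU_a,\qquad c_a=|V|r^n|\hat\phi(ra)|^2,$$

with $\sum c_a=1$ and $\sum c_a|a|\le C/r$.

A lattice translation changes the sample set only near its boundary. So (4) gives $\|U_a^*TU_a-T\|\le C(\sqrt{|a|/L}+L^{-1/3})$, a bound that is trivial for $|a|>L/4$. Since $\phi_p$ commutes with $U_\tau$, we obtain

$$\beta_L(\tau)\le\sup_g\big(-\langle g,H_\tau g\rangle\big)+C(\rho^{-1/2}+L^{-1/3}),\tag{10}$$

where now $\|g\|\le1$ and $g$ is supported in $p+\Lambda^*+B_{\rho/L}$ for some $p$.

If $R=1/4$, take $\rho=L^{1/2}$. By (9), such a $g$ lives on a single cap. For $u$ in that cap,

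$$\langle g,H_\tau g\rangle\ge\cos(2\pi u\cdot\tau)\langle g,Tg\rangle-CL^{-1/2}\ge-CL^{-1/2}.$$

This proves the second claim.

*Upper limit.* Fix $\rho$, and take a sequence of functions $g$ as in (10), with $L\to\infty$. Along a subsequence, $g$ lives on $l$ caps $S\cap(p_j+B_{\rho/L})$. Their centres can be written $p_j=u_j+y_L$, where the $u_j\in S$ are fixed, distinct and congruent, and $y_L\to0$. We may also assume that $L(1-|p_j|)\to\delta_j$.

Substituting $u=p_j+\xi/L$ gives

$$Eg(x)=L^{-d/2}\sum_j\mathbf e(p_j\cdot x)F_{j,L}(x/L),\qquad F_{j,L}(x)=\int_{L(S-p_j)\cap B_\rho}g_j(\xi)\mathbf e(\xi\cdot x)\,d\xi,$$

with $\sum\|g_j\|^2=\|g\|^2$. The surfaces $L(S-p_j)$ converge locally in $C^1$ to the hyperplanes $\xi\cdot u_j=\delta_j$. Write them as graphs over $u_j^\perp$, and pass to weak limits of the $g_j$. Then $F_{j,L}$ converges locally uniformly, with bounded gradients, to

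$$F_j(x)=\mathbf e(\delta_ju_j\cdot x)f_j(x-(u_j\cdot x)u_j),\qquad\textstyle\sum\|f_j\|^2\le1.$$

For $a\in\Lambda$, the factor $\mathbf e(p_j\cdot a)$ does not depend on $j$. So $\langle g,H_\tau g\rangle$ is a Riemann sum, and it converges to the real part of the integral in (1).

It remains to make the $\delta_j$ equal. Since $|p_j|^2-1=2u_j\cdot y_L+|y_L|^2$,

$$\delta_j=-\lim L\big(u_j\cdot y_L+|y_L|^2/2\big).$$

Linear subspaces of $\mathbb R^l$ are closed, so $\delta_j=u_j\cdot\xi_0+\delta$ for some $\xi_0$ and $\delta$. If the $u_j$ span $\mathbb R^n$, then $|y_L|\le C(|y_L|^2+1/L)$. In that case $L|y_L|^2\to0$, and we may take $\delta=0$.

Multiplying every $F_j$ by $\mathbf e(-\xi_0\cdot x)$ leaves the integral unchanged and produces a beam system. Letting $\rho\to\infty$ in (10) gives $\limsup\beta_L\le\beta$.

*Lower limit.* Take a beam system. By density we may assume $\hat f_j\in C_c$. By the reflection $x\mapsto-x$ we may assume $\delta\le0$. Choose $y_L$ orthogonal to all $u_j$, with $|y_L|^2=2|\delta|/L$. This is possible by the condition on $\delta$, and it gives $L(1-|p_j|)\to\delta$.

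Let $g_j$ be $\hat f_j$ lifted to the graph. The computation above, with $\rho$ large, shows that $\liminf\beta_L$ is at least the value of this beam system. ∎

## 6. Proof of Theorem 1

We use two general bounds. Put $Z=\langle z,T^+z\rangle$. By (3), $|Q_\tau-Q_{\tau'}|\le C|\tau-\tau'|Z$. Also $\mathbb Ee^{cZ}\le e^{CL^d}$ for small $c$. A net of mesh $cL^{-n-1}$, used on the event $Z\le L^n$, gives

$$p_L\le L^C\sup_{\tau\in V}\mathbb P(Q_\tau\le1/L)+e^{-cL^n},\qquad\mathbb P(Q_\tau\le1/L)\le e^{\theta/L-\Psi_\tau(\theta)},\tag{11}$$

for $0\le\theta<1/\beta_L(\tau)$.

If $b=\beta_L(\tau)>0$, write $Q_\tau=Q'-b\mathsf E$, where $\mathsf E$ is a unit exponential independent of $Q'$. Then

$$p_L\ge\mathbb P(Q_\tau\le0)=\mathbb Ee^{-Q'_+/b}\ge\det\big(1+(H_\tau)_+/b\big)^{-1}.\tag{12}$$

### 6.1 Part (a)

Let $c<I_\Lambda$. For each $\tau_0$, choose $\theta<1/\beta(\tau_0)$ with $K(|\tau_0|,\theta)>c$. By Lemma 7 and the Lipschitz bound on $H_\tau$, the operators $1+\theta H_\tau$ are uniformly positive for $\tau$ near $\tau_0$ and large $L$. By (8), $\Psi_\tau(\theta)>cL^d$ on a neighbourhood of $\tau_0$. Compactness of $V$ and (11) give $\liminf(-L^{-d}\log p_L)\ge I_\Lambda$.

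For the converse, fix $\tau$ and write $K=K(|\tau|,\cdot)$ and $\beta=\beta(\tau)$. If $\beta=0$, then $|\tau|\le1/4$ and $\sup K=\infty$, so there is nothing to prove.

Otherwise take $\theta<1/\beta$, and tilt the law of $Q'$ by $e^{-\theta Q'}$. By (8), the tilted mean is $L^d(K'(\theta)+o(1))$ and the tilted variance is $O(L^d)$. Chebyshev's inequality and (12) give

$$\limsup(-L^{-d}\log p_L)\le K(\theta)-\theta K'(\theta)+K'(\theta)_+/\beta.$$

The function $K$ is concave, with $K'(0)>0$. If $K'$ vanishes in $(0,1/\beta)$, take that $\theta$. Otherwise let $\theta\uparrow1/\beta$, using $0<K'\le K'(0)$. In both cases we obtain the bound $\sup_{\theta<1/\beta}K$. Now minimize over $\tau$.

We have $I_\Lambda>0$ because $\beta\le C$ and $m_1(|\tau|)\ge m_1(R)>0$. Taking $\tau$ to be a deep hole gives $I_\Lambda\le I(R)\le m_1(R)/\beta_0(R)<\infty$. If all nonzero dual vectors are longer than $2$, every beam system has $l=1$. Then $I_\Lambda=\inf_VI(|\tau|)=I(R)$.

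### 6.2 Lower bounds on $p_L$ in (b) and (c)

We approximate an evanescent wave. Choose coordinates so that $v=Re_1$ is a deep hole. Put

$$u_*=\cosh s\;e_1+i\sinh s\;e_2,\qquad h_0(x)=\mathbf e(u_*\cdot x).$$

Take $s=1/L$ if $R=1/4$, and $\cosh s=1/(2R)$ if $R<1/4$. In both cases

$$\operatorname{Re}\overline{h_0(x)}h_0(x+v)=\cos(2\pi R\cosh s)|h_0(x)|^2\le-cL^{-2}|h_0(x)|^2.$$

A polynomial $f$ of degree at most $M$ restricts to a trigonometric polynomial on the circle $\cos t\,e_1+\sin t\,e_2$. Evaluating at $t=is$ gives

$$|f(u_*)|\le(2M+1)e^{Ms}\sup_S|f|\le CM^2e^{Ms}\|f\|_{L^2(S)}.$$

So there is $g$ with $\|g\|\le CM^2e^{Ms}$ and $\int fg\,du=f(u_*)$ for all such $f$. Apply this to the Taylor polynomial of $u\mapsto\mathbf e(u\cdot x)$. For $|x|\le L+1$,

$$|Eg(x)-h_0(x)|\le C(1+\|g\|)\sum_{j>M}\frac{(CL)^j}{j!}\le e^{-M},$$

provided $M=\lceil C_1L\rceil$ with $C_1$ large. On this ball $|h_0|\le e^{CL}$, and $h_0(0)=1$. After enlarging $C_1$, we get $\langle g,H_vg\rangle\le-cL^{-3}$.

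Hence $b=\beta_L(v)$ is at least $L^{-C}$ if $R=1/4$, and at least $e^{-CL}$ if $R<1/4$. Apply (5) with degree $C_2L$, where $C_2L\ge\log(1/b)$. Then (12) gives

$$-\log p_L\le CL^d\log(1+C/b)+1,$$

which is the required bound in both cases.

### 6.3 Upper bounds on $p_L$ in (b) and (c)

**The case $R=1/4$.** Take $\theta=L^{1/8}$. By Lemma 7 and (5), the negative eigenvalues contribute at least $-CL^d$ to $\Psi_\tau(\theta)$. We also have $\operatorname{tr}H_\tau\ge cL^d$ and $\|H_\tau\|\le C$. So by (5), at least $c_1L^d$ eigenvalues exceed some $c_1>0$. Thus $\Psi_\tau(\theta)\ge cL^d\log L$, and (11) finishes (b).

**The case $R<1/4$.** We bound all the $H_\tau$ from below by one rotation-invariant operator. Choose $\delta>0$ with $(1+\delta)R<1/4$, and put $2c_0=\cos(2\pi(1+\delta)R)>0$. For Schwartz $\phi$ and $f\in L^2(\mathbb R^n)$, let

$$\mathcal B_\phi(f)=|V|\operatorname{Re}\sum_{a\in\Lambda}\overline{(\phi*f)(a)}\,(\phi*f)(a+\tau).$$

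First take $\phi$ radial, with $\hat\phi\in C_c^\infty(B_{1+\delta})$ and $\hat\phi=1$ on $S$. By (9), the $\Lambda^*$-translates of $B_{1+\delta}$ are disjoint. Parseval's identity gives

$$\mathcal B_\phi(f)=\int|\hat\phi\hat f|^2\cos(2\pi\xi\cdot\tau)\,d\xi\ge2c_0\|\phi*f\|^2.$$

Both sides are continuous in $\phi$ for the Schwartz topology, uniformly in $\tau$ and in $\|f\|\le1$. This follows from

$$\sum_a|(\phi*f)(a+\tau)|^2\le\|\phi\|_{L^1}\sup_y\sum_a|\phi(a+y)|\ \|f\|^2.$$

Truncating and renormalizing, we obtain a radial $\phi\in C_c^\infty(B_\rho)$ with $\hat\phi=1$ on $S$ and

$$\mathcal B_\phi(f)\ge2c_0\|\phi*f\|^2-c_0\|f\|^2.$$

Apply this to $f=1_{B_L}Eg$, and put $L_\pm=L\pm(2\rho+3)$. The function $\phi*f$ equals $Eg$ on $B_{L-\rho}$ and vanishes outside $B_{L+\rho}$. So $\mathcal B_\phi(f)$ and $L\langle g,H_\tau g\rangle$ differ only in terms near $|a|=L$. Bounding those terms by Cauchy–Schwarz and (3), we get

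$$L\langle g,H_\tau g\rangle\ge c_0\int_{B_{L_-}}|Eg|^2-C\int_{B_{L_+}\setminus B_{L_-}}|Eg|^2=:L\langle g,\Gamma g\rangle$$

for every $\tau\in V$. Hence $p_L\le\mathbb P(\langle z,\Gamma z\rangle\le0)$. With $X_\pm=2\pi L_\pm$, the eigenvalues of $\Gamma$ are

$$\Gamma_\nu=L^{-1}\big[c_0W_\nu(X_-)-C(W_\nu(X_+)-W_\nu(X_-))\big].$$

*Claim.* For each $\delta'>0$ there is $\varepsilon>0$ such that $W_\nu'(r)\le\delta'W_\nu(r)$ whenever $r\ge1/\varepsilon$ and $\nu\le(1+\varepsilon)r$.

To prove this, put $y=\sqrt rJ_\nu$. Then $W_\nu'=y^2$ and $y''=((\nu^2-\frac14)/r^2-1)y$. Suppose the claim fails along $r_j\to\infty$ with $\limsup\nu_j/r_j\le1$. Translate $r_j$ to $0$, and normalize so that $y^2+y'^2=1$ there. A subsequence converges locally uniformly to a nonzero solution of $y''=-\kappa y$, with $0\le\kappa\le1$ and $\int_{-\infty}^0y^2\le1/\delta'$. No such solution exists, which proves the claim.

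For small $\delta'$, the claim gives $\Gamma_\nu\ge c_0W_\nu(X_-)/(2L)$ whenever $\nu\le(1+\varepsilon)X_-$. By Lemma 4, at least $cL^d$ of these eigenvalues exceed $c$.

For larger $\nu$, use Kapteyn's inequality [7, §10.14]:

$$|J_\nu(\nu x)|\le\Big(\frac{xe^{\sqrt{1-x^2}}}{1+\sqrt{1-x^2}}\Big)^\nu\qquad(0<x\le1).$$

It gives $W_\nu(X_+)\le X_+^2e^{-c\nu}$. So the negative part of $\Gamma$ has trace at most $e^{-2c'L}$. Chernoff's bound with $\theta=e^{c'L}$ gives

$$p_L\le\det(1+\theta\Gamma)^{-1}\le\exp(-cL^{d+1}).$$

This proves Theorem 1. ∎

### 6.4 The rate can jump

The shortest dual vectors of the hexagonal lattice have length $2/(3R)$ and point towards the deep holes. So $I_\Lambda=I(R)\ge I(1/3)$ for $1/4<R<1/3$.

At $R=1/3$, take $u_{1,2}=\pm v/|v|$, $\delta=0$ and $f_j=z_jf$. Here $|z_1|^2+|z_2|^2=1$, and $f$ has unit norm and concentrates at $0$. The real part of the integral in (1) tends to

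$$2\big[\cos(2\pi/3)+2\operatorname{Re}(\bar z_1z_2e^{-2\pi i/3})\big],$$

whose minimum is $-3$. Hence $\beta(v)\ge3$, whereas $\beta_0(1/3)=1$.

The symbol $\xi=\chi\cos(2\pi u^{(1)}/3)$ is at least $-1$, so

$$\frac{\xi}{1+\xi/3}\ge\xi-\frac{\xi^2}3+\frac{\xi^3}9-\frac{\xi^4}{27}-\frac1{54}.$$

The means of $\xi,\dots,\xi^4$ are explicit combinations of the numbers $J_0(2\pi j/3)$, $0\le j\le4$. To within $10^{-3}$ they are $0.267$, $0.829$, $0.860$ and $1.667$. So the right side has mean greater than $0.004$, and $\partial_\theta K(1/3,1/3)>0$. By concavity, $I_\Lambda\le K(1/3,1/3)<I(1/3)$.

Thus the restriction $\gamma\le\gamma_0$ in Theorem 2(a) cannot be removed.

## 7. Proofs of Theorem 2 and Corollary 3

**Step 1: the exponent.** Fix a deep hole $v$. Write $H=H_v$, $\Psi=\Psi_v$ and $m_k=m_k(R)$. Then $m_1=|S||B_1|\gamma$ and $m_2\asymp1$. By (2), $\operatorname{tr}H=L^dm_1+O(\gamma L^{d-1})$.

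For small $\theta$, we have $\Psi'(\theta)=\operatorname{tr}H-\theta(1+O(\theta))\operatorname{tr}H^2$. So if $\gamma_0$ is small, the concave functions $\Psi$ and $K(R,\cdot)$ have interior maximizers, each equal to $(m_1/m_2)(1+O(\gamma)+o(1))$. Also

$$I(R)=\frac{m_1^2}{2m_2}(1+O(\gamma))=c_n\gamma^2(1+O(\gamma)).$$

Expanding the logarithms and applying Lemma 5 gives

$$\Psi(\theta)-L^dK(R,\theta)=\theta(\operatorname{tr}H-L^dm_1)-\tfrac12\theta^2(\operatorname{tr}H^2-L^dm_2)+O(\theta^3\omega_L).$$

Evaluating this at both maximizers, we obtain

$$\max\Psi=L^dI(R)+O(\gamma^2\omega_L).\tag{13}$$

In case (c), $m_1=16\pi^2\gamma/3$ and $m_2\to4\pi^2$, so both maximizers are asymptotic to $4\gamma/3$. Lemma 6 then gives

$$\max\Psi=L^2I(R)-\tfrac12\mathsf B_v\gamma^2L+o(\gamma^2L).\tag{14}$$

**Step 2: a local limit.** From now on $\theta$ is the maximizer of $\Psi$, and $\sigma^2=-\Psi''(\theta)\asymp L^d$. Then $\theta^2\sigma^2\asymp L^dI(R)\to\infty$. If $\gamma\to0$, then $\theta^2\sigma^2\sim2L^dI(R)$.

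Under $d\mathbb P_\theta=e^{\Psi(\theta)-\theta Q_v}d\mathbb P$, the noise has covariance $\Xi=(1+\theta H)^{-1}$. Put

$$A=\tfrac12(H_v-H_{-v}),\qquad\alpha=\|A\|_2,\qquad X=Q_v/\sigma,\qquad Y=\theta\langle z,Az\rangle.$$

By Lemma 5, $\alpha^2\le C\omega_L=o(\sigma^2)$. The joint characteristic function is

$$\varphi(\xi,t)=\mathbb E_\theta e^{i\xi X+itY}=\det(1-i\mathcal M)^{-1},\qquad\mathcal M=\Xi^{1/2}(\xi H/\sigma+t\theta A)\,\Xi^{1/2}.$$

We treat $t=0$ in general. For $t\ne0$ we assume in addition that $\gamma\to0$ and $\theta\alpha\to\kappa<\infty$.

The sample set is symmetric, so $T$ has a real kernel. By (2), $H-A$ has a real kernel and $A$ has a purely imaginary one. Consequently $\operatorname{tr}(HA)=\alpha^2$, and $\operatorname{tr}(\Xi_0A)=0$ for $\Xi_0=(1+\theta(H-A))^{-1}$. The resolvent identity and $\Xi,\Xi_0=1+O(\theta)$ give

$$\operatorname{tr}(\Xi A)=-\theta\operatorname{tr}(\Xi_0A\Xi A)=-\theta\alpha^2(1+O(\theta)),\qquad\operatorname{tr}(\Xi H\Xi A)=\alpha^2+O(\theta\sigma\alpha).$$

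Also $\operatorname{tr}(\Xi H)=\Psi'(\theta)=0$. Therefore $\operatorname{tr}\mathcal M\to-t\kappa^2$, $\operatorname{tr}\mathcal M^2\to\xi^2+t^2\kappa^2$ and $\|\mathcal M\|\to0$. It follows that

$$\varphi(\xi,t)\to e^{-\xi^2/2}\varphi_\kappa(t),\qquad\varphi_\kappa(t)=e^{-it\kappa^2-t^2\kappa^2/2}.$$

This convergence is dominated in $\xi$. For $|\xi|\ge C_t$ we have $\|\mathcal M\|_2\ge|\xi|/2$ and $\|\mathcal M\|\le b:=\max(1,C|\xi|/\sigma)$. Concavity of the logarithm and Bernoulli's inequality then give

$$|\varphi|=\det(1+\mathcal M^2)^{-1/2}\le(1+b^2)^{-\xi^2/(8b^2)}\le(1+\xi^2/8)^{-1}.$$

By Fourier inversion, the density $f_t$ of the measure $\mathbb E_\theta[e^{itY};X\in dx]$ converges uniformly to $\Phi'(x)\varphi_\kappa(t)$. Hence, for fixed $t'$,

$$\mathbb E\big[e^{it'\theta Q_v+itY};Q_v\le0\big]=e^{-\Psi(\theta)}\int_{-\infty}^0e^{(1+it')\theta\sigma x}f_t(x)\,dx=\frac{e^{-\Psi(\theta)}}{\sqrt{2\pi}\,\theta\sigma}\Big(\frac{\varphi_\kappa(t)}{1+it'}+o(1)\Big).\tag{15}$$

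In particular, without the additional assumptions,

$$\mathbb P(Q_v\le0)\sim\frac{e^{-\max\Psi}}{\sqrt{2\pi}\,\theta\sigma}.\tag{16}$$

This probability is at least $e^{-C\gamma^2L^d}$. For small $\gamma_0$ the exceptional event in (A) is therefore negligible, and

$$p_L\sim\mathbb P\Big(\bigcup_v\{Q_v\le0\}\Big).$$

Together with (13) and (16), this proves part (a).

**Step 3: opposite deep holes.** Suppose $\gamma\to0$ and $\theta\alpha\to\kappa<\infty$. By (15), conditionally on $Q_v\le0$, the pair $(-\theta Q_v,Y)$ converges in law to $(\mathsf E,Y_\infty)$. Here $\mathsf E$ is a unit exponential, and $Y_\infty$ is an independent normal variable with mean $-\kappa^2$ and variance $\kappa^2$.

Since $\theta Q_{-v}=\theta Q_v-2Y$,

$$\mathbb P(Q_{-v}\le0\mid Q_v\le0)\to\mathbb P(\mathsf E+2Y_\infty\ge0)=\mathbb E\min(1,e^{2Y_\infty})=2\Phi(-\kappa).$$

The kernels of $H_v$ and $H_{-v}$ are complex conjugates, so $Q_v$ and $Q_{-v}$ have the same law. Thus

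$$\mathbb P\big(\min(Q_v,Q_{-v})\le0\big)\sim2\Phi(\kappa)\,\mathbb P(Q_v\le0).\tag{17}$$

**Step 4: other pairs of deep holes.** Let $\gamma\to0$ and $v'\ne\pm v$. Since $r_0\le1/2$, the functions $\cos(2\pi u\cdot v)$ and $\cos(2\pi u\cdot v')$ are distinct, including at the critical lattice. They have equal $L^2$ norms. By Lemma 5, $\bar H=(H_v+H_{v'})/2$ therefore satisfies

$$\operatorname{tr}\bar H=\operatorname{tr}H,\qquad\operatorname{tr}\bar H^2\le(1-c)L^dm_2.$$

Chernoff's bound for $\bar H$, at the parameter $m_1/m_2$, gives

$$\mathbb P(Q_v\le0,\ Q_{v'}\le0)\le\exp\big(-(1+c+o(1))L^dI(R)\big).$$

This is negligible compared with (16). So $p_L$ is asymptotic to the sum of the $N$ pair probabilities.

**Step 5: parts (b) and (c).** If $\gamma^2\omega_L\to0$, then $\gamma\to0$ and $\kappa=0$. Equations (13), (16) and (17) give (b).

For (c), pass to a subsequence along which $\gamma^2L\to x\in[0,\infty]$. If $x<\infty$, Lemma 6 gives $\kappa^2=\mathsf A_vx$. Then (14), (16) and (17) give $\mathcal R\to\log\mathcal N(x)$. If $x=\infty$, bounded factors are absorbed in the error $o(\gamma^2L)$, so (14) and (16) suffice. This proves Theorem 2. ∎

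**Proof of Corollary 3.** By (B) and $I(R)\sim c_n\gamma^2$, we have $I(R)L_\eta^d\sim w$. By the definition of $L_\eta$, there are $L'\le L_\eta<L''$, arbitrarily close to $L_\eta$, with $p_{L'}>\eta\ge p_{L''}$. Choose them so that $L''^d-L'^d\le1$. The definition of $\mathcal R$ then gives

$$\mathcal R(L'')+o(1)\le I(R)L_\eta^d-w+\tfrac12\log(4\pi w)\le\mathcal R(L')+o(1).$$

At both apertures, $\gamma^2\omega_L\le\gamma^2L^{d/2}=O(\gamma\sqrt w)$. In the non-tangent planar case, $\gamma^2\omega_L=\gamma^2\to0$. For $n=3$, we have $\gamma^2L\sim3\gamma\sqrt w/(4\sqrt2\pi)=x$, and $\log\mathcal N(x(1+o(1)))=\log\mathcal N(x)+o(1+x)$. Every claim now follows from Theorem 2. ∎
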